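# An unbounded chaotic attractor of the two-mode system and its cycle expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-mode system is a four-dimensional SO(2)-equivariant flow on which Budanur, Borrero-Echeverry and Cvitanović demonstrated periodic orbit theory with a continuous symmetry. Their numerical analysis makes two approximations: the return map is treated as one-dimensional, and its divergent tip is cut off. We remove both for an open set of parameters in the same family, with weak quadratic coupling and weak detuning. We prove that the return map reduces exactly to an expanding unimodal map, whose kneading sequence determines all relative periodic orbits through the section. The divergence is real: the attractor is unbounded, and almost every orbit attracted to it makes arbitrarily large bursts. Nevertheless the cycle expansions converge exponentially, with no assumption on the grammar, and they yield a strictly positive phase diffusion coefficient. The proofs use no computer assistance.

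> Cycle averaging formulas express the statistics of a chaotic flow through its unstable cycles. To trust them one has to know that the flow is chaotic, that no cycle has been missed, and that the expansion converges. For a given differential equation these points are usually checked by simulation. Here they are proved for a model of two interacting Fourier modes. The second mode grows until the first one becomes unstable and drains it in a burst. The closer an orbit passes to a certain surface, the later and larger is its next burst. This delay produces a logarithmic cusp in the return map, and the cusp controls both the symbolic dynamics and the convergence of the expansions.

## I. Introduction

The interaction of Fourier modes with wavenumbers in the ratio 1:2 was studied by Dangelmayr [1], Jones and Proctor [2], and Armbruster, Guckenheimer and Holmes [3]. Porter and Knobloch [4] found chaos when the reflection symmetry is broken. Budanur, Borrero-Echeverry and Cvitanović [5] took the version in which the second mode does not enter the cubic damping, and reduced its symmetry with the first Fourier mode slice [6]. At one set of parameter values they observed a nearly one-dimensional return map with a divergent cusp. They truncated the cusp, computed the relative periodic orbits up to topological length 12, and evaluated cycle averages. Convergence was fastest after a further truncation to a finite grammar.

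We know of no earlier proof of a chaotic attractor in that family. Asymptotic return maps for related bursting systems were derived by Fowler and McGuinness [7] and by Hughes and Proctor [8]; Ref. [9] is a recent numerical study. Moehlis and Knobloch [10] explained bursts by connections to states of infinite amplitude. Lorenz attractors have been established analytically [11–13] and with computer assistance [14, 15]. Those theorems concern compact attractors whose cusp is produced by a saddle equilibrium. In the family of Ref. [5], the cusp that we find is produced by an excursion to infinity.

In this paper we follow that excursion with estimates that are uniform in its size. This turns the program of Ref. [5] into a theorem on an open set of parameters. The set includes the growth rates and cubic coefficients of Ref. [5], but requires a weaker quadratic coupling and a much weaker detuning. The limiting return map is the logarithmic map of Kawabe and Kondo [16].

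Section II introduces the coordinates and states the result. Section III constructs the return map and reduces it to one dimension. Section IV classifies the relative periodic orbits, and Section V treats the cycle averages. Section VI discusses what remains open. Three appendices contain the estimates for the three stages of a return.

## II. Two-mode SO(2)-equivariant flow

The system of Ref. [5], with $b_1=b_2=0$ as chosen there, is
$$
\begin{aligned}
dz_1/d\tau&=(\mu_1-ie_1+a_1|z_1|^2)z_1+c_1\bar z_1z_2,\\
dz_2/d\tau&=(\mu_2-ie_2+a_2|z_1|^2)z_2+c_2z_1^2 .
\end{aligned}
$$
We assume $\mu_1<0<\mu_2$, $a_2<2a_1<0$ and $c_1c_2<0$. The values used in Ref. [5] satisfy these inequalities. The substitution
$$
t=|\mu_1|\tau,\qquad z_1=\sqrt{\mu_1/2a_1}\,We^{-ie_2\tau/2},\qquad z_2=(|\mu_1|/c_1)Ze^{-ie_2\tau}
$$
gives
$$
\dot W=-(1+i\delta+\tfrac12|W|^2)W+Z\bar W,\qquad
\dot Z=(\mu-(1+\kappa)|W|^2)Z-\varepsilon W^2, \tag{1}
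$$
where
$$
\mu=\frac{\mu_2}{|\mu_1|},\quad \kappa=\frac{a_2}{2a_1}-1,\quad
\varepsilon=\frac{|c_1c_2|}{2a_1\mu_1},\quad \delta=\frac{2e_1-e_2}{2|\mu_1|}.
$$
The first three parameters are positive. Complex conjugation reverses the sign of $\delta$, so it suffices to treat $\delta>0$.

### A. Symmetry-reduced coordinates

In the first Fourier mode slice we write $W=\sqrt U e^{i\varphi}$ and $Z=(r+iq)e^{2i\varphi}$. Then
$$
\begin{aligned}
\dot U&=(2r-2-U)U,\\
\dot r&=(\mu-(1+\kappa)U)r-\varepsilon U+2q(q-\delta),\\
\dot q&=(\mu-(1+\kappa)U)q-2r(q-\delta),
\end{aligned}\tag{2}
$$
and the phase obeys $\dot\varphi=q-\delta$.

Near the invariant axis $W=0$ we use instead $R=|Z|$ and $w=x+iy$, defined up to sign by $w^2=W^2/Z$. Thus $U=R|w|^2$ and $r+iq=R\bar w/w$. With $\gamma=1+\mu/2$,
$$
\begin{aligned}
\dot w&=R(\bar w+\tfrac\kappa2|w|^2w)-(\gamma+i\delta)w+\tfrac\varepsilon2w^3,\\
\dot R&=R\,(\mu-(1+\kappa)R|w|^2-\varepsilon\operatorname{Re}w^2).
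\end{aligned}\tag{3}
$$
We define the *height* $I=R\,|1+\kappa w^2/2|^{1+1/\kappa}$, which equals $|Z|$ on the axis. The terms proportional to $R$ cancel in its growth rate:
$$
\frac{\dot I}{I}=\mu-\varepsilon\operatorname{Re}w^2+(1+\kappa)\operatorname{Re}\frac{w^2(\varepsilon w^2-2\gamma-2i\delta)}{2+\kappa w^2}=\mu+O(|w|^2). \tag{4}
$$
The height of a burst is the value of $I$ at which the orbit leaves the neighborhood of the axis, as specified in Lemma 1.

### B. Main result

**Theorem.** *Fix $\mu,\kappa>0$. There are $\varepsilon_0>0$ and a function $\delta_*(\varepsilon)>0$, with $\log(1/\delta_*)\asymp\varepsilon^{-1/\kappa}$, such that the following holds whenever*
$$
0<\varepsilon<\varepsilon_0,\qquad \delta=\delta_*(\varepsilon)e^{-a},\qquad |a|<1/200 .
$$

*(i) The flow (2) has a compact section $\Sigma$ with a $C^{1+\alpha}$ submersion $\Pi$ onto an interval $M\ni0$, for some $\alpha>0$. Orbits starting on $\Pi^{-1}(0)$ tend to infinity, and all others return to $\Sigma$. The return map $P$ contracts the fibers of $\Pi$, and $\Pi\circ P=f\circ\Pi$. The map $f$ is continuous and unimodal, with its maximum at $0$. It expands a smooth metric by a factor of at least $1.42$. After a linear rescaling it tends to $\eta\mapsto a-\log|\eta|$ in $C^1_{\rm loc}(\mathbb R\setminus\{0\})$ as $\varepsilon\to0$.*

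*(ii) The relative periodic orbits through $\Sigma$ are hyperbolic in the reduced flow. They correspond one-to-one to the prime binary cycles, other than $\overline0$, all of whose shifts lie below the kneading sequence of $f$. Every prime cycle other than $\overline 0$ occurs once $\varepsilon$ is small enough.*

*(iii) Lebesgue-almost every orbit through $\Sigma$ is distributed according to one and the same invariant probability measure of (2), and has a positive Lyapunov exponent. For fixed parameters, the fraction of its bursts that are higher than $I$ is of exact order $I^{1/2+1/\mu}e^{-I/\mu}$ as $I\to\infty$. In particular, the support of the measure is unbounded.*

*(iv) Truncate the symmetry-reduced spectral determinant at topological length $N$. The resulting escape rate tends to zero exponentially in $N$. The resulting Lyapunov exponent, mean phase velocity and diffusion coefficient $D$ tend exponentially to their true values. The phase obeys a central limit theorem with $D>0$.*

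The construction is locally uniform and continuous in $(\mu,\kappa,\varepsilon)$, so it covers an open set of parameters of (1).

In Sections III and IV and in the appendices, $c$ and $C$ are positive constants that depend only on $\mu,\kappa$ and may change from line to line. The symbol $o(1)$ refers to $\varepsilon\to0$, and
$$L=\mu^{-1}\log(1/\varepsilon).$$
When we call a map holomorphic, we mean that its *real* coordinates have been continued to complex values.

## III. Poincaré return map

### A. Three stages of a return

A return consists of a passage along the axis, a burst, and a landing close to the axis. The three lemmas below are proved in Appendices A–C.

**Lemma 1 (passage).** *There are constants $I_1,x_1>0$ and a coordinate $X=x+O(\delta y/I)$, odd in $w$, with the following properties. Start at height $I_1$ with small $(X_0,y_0)$. If $X_0=0$, then $W\to0$ and $|Z|\to\infty$. Otherwise choose the sign of $w$ so that $X_0>0$. The orbit reaches $X=x_1$ at a point $(I,y)$ with*
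$$
-\log X_0-E(y_0)=\Theta(I)+O(e^{-c|I|}),\qquad \Theta(I)=\frac I\mu-\frac\gamma\mu\log I+O(1), \tag{5}
$$
$$
y=\delta\,Y(I)/I+O\big(|X_0y_0/I|+|\delta|e^{-c|I|}\big). \tag{6}
$$
*Here $E=O(y_0^2)$ is even, and $Y$ is bounded and is negative for real arguments. All terms are holomorphic functions of $(I,y_0,\delta)$, for small $y_0,\delta$ and for $I$ in the cone $\mathcal S=\{|\arg(I-I_1)|<\pi/4\}$. The estimates hold on that domain.*

**Lemma 2 (burst).** *From $X=x_1$, with $I$ large and $y,\delta,\varepsilon$ small, the orbit reaches $U=1$ at*
$$
r=r_\infty+AI^{-\kappa},\qquad q=q_\infty+BI^{-\kappa}. \tag{7}
$$
*The constants satisfy $-r_\infty\asymp\varepsilon$ and $q_\infty=O(\varepsilon\delta)$. The functions $A,B$ are bounded and holomorphic in $(I,y,\delta)$ for large $I\in\mathcal S$, and $B=O(|y|+|\delta|)$. For real arguments, $A\asymp1$ and $-\partial_I(AI^{-\kappa})\asymp I^{-\kappa-1}$. If $y=\delta Y(I)/I$, then in the limit $\delta\to0$ the ratio $q/\delta$ is positive whenever $r>0$.*

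On the surface $I=I_1$ we now choose the sign of $w$ so that $y_0>0$, and use the coordinates
$$
u=\frac{X_0e^{E(y_0)}}{\delta\,\varepsilon^{1/\mu}L},\qquad j=\log\frac{y_0}{\varepsilon^{1/\mu}}. \tag{8}
$$

**Lemma 3 (landing).** *There are constants $k_0,k_1,k_2>0$ and $k_3$ such that the orbit starting at $U=1$, $r=\varepsilon(k_0-v)$, $q=\varepsilon\delta\sigma$ reaches $I=I_1$ at*
$$
u=k_2v^{1/\mu}\Big[1-\frac{k_1+\sigma/2}{vL}+O\Big(\frac{\log L}L\Big)\Big],\qquad
j=\frac{\log v}\mu+k_3+O(\varepsilon^c). \tag{9}
$$
*This holds holomorphically for $|\delta|\le\varepsilon$, $|\sigma|\le C'$ and $|v-v_0|\le cv_0$, where $1/(C'L)\le v_0\le C'$ and $C'$ is any fixed constant.*

The bracket in (9) is a Melnikov function. Its zero marks the burst after which the orbit escapes to infinity.

### B. Choice of the detuning

Insert $y=\delta Y(I)/I$ into Lemma 2, and the outcome into Lemma 3. This gives a curve $\Gamma(I)=(\Gamma_1,\Gamma_2)$ in the $(u,j)$ plane, which has a limit $\Gamma(\infty)$ with $\Gamma_1(\infty)\asymp1$. Put $\Delta(I)=I^{-\kappa-1}/\varepsilon$. As long as $v>0$, we have along the curve
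$$
v=v_\infty-AI^{-\kappa}/\varepsilon,\quad v_\infty\asymp1,\quad v'\asymp\Delta,\quad \sigma=O(1),\quad\sigma'=O(\Delta).
$$

Consider first the limit $\delta=0$, and write $\omega=(k_1+\sigma/2)/(vL)$. Cauchy's estimate allows us to differentiate (9):
$$
\Gamma_1'=k_2v^{1/\mu-1}v'\,\big[(1-\omega)/\mu+\omega+o(1)\big]. \tag{10}
$$
By Lemma 2, $\sigma>0$ when $v<k_0$. Hence $\omega\ge-o(1)$ throughout, and $\Gamma_1<0$ at $v=k_1/(2L)$. At $v=C/L$ with $C$ large, $\Gamma_1>0$. At any zero of $\Gamma_1$ we have $\omega=1+o(1)$, and so $\Gamma_1'>0$. There is therefore exactly one zero $I_*$ in the range $v\ge k_1/(2L)$. It satisfies $v(I_*)\asymp1/L$ and $I_*\asymp\varepsilon^{-1/\kappa}$.

For $I\ge I_*$ we have $\Gamma_1\geq0$, so $\omega\le1+o(1)$, and the bracket in (10) is bounded away from zero. On $|I-I_*|\le\sqrt{I_*}$, the quantities $v$, $v'$ and $\omega$ vary by factors $1+o(1)$. Thus
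$$
\begin{aligned}
&\Gamma_1'\ge L^{-C}\Delta,\quad |\Gamma'|\le L^C\Delta &&\text{for } I\ge I_*-\sqrt{I_*},\\
&\Gamma_1'(I)=\Gamma_1'(I_*)(1+o(1)) &&\text{for } |I-I_*|\le\sqrt{I_*}.
\end{aligned}\tag{11}
$$
The upper bound also holds on complex discs of fixed radius around these $I$, and for complex $|\delta|\le\varepsilon$.

Still at $\delta=0$, define
$$
h=\mu\Gamma_1'(I_*),\qquad \delta_*=\frac{e^{-\Theta(I_*)}}{\varepsilon^{1/\mu}Lh}. \tag{12}
$$
Then $L^{-C}\le hI_*\le L^C$ and $\log(1/\delta_*)\asymp\varepsilon^{-1/\kappa}$.

From now on $\delta=\delta_*e^{-a}$. By Cauchy's estimate in $\delta$, this changes $\Gamma$ by $O(L^C\delta/\varepsilon)$, $\Gamma'$ by $O(L^C\Delta\delta/\varepsilon)$ and $\Theta$ by $O(\delta)$. Since $\delta$ is smaller than every power of $\varepsilon$, the estimates (11) remain valid.

Define $I(u)$ by $\Theta(I(u))=-\log(\delta\varepsilon^{1/\mu}L|u|)$. Because $\Theta'=1/\mu+O(1/I)$,
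$$
I(u)=I_*+\mu\,(a-\log|u/h|)(1+o(1))+o(1). \tag{13}
$$
Let $\Sigma_0=\{|u|\le2\Gamma_1(\infty),\ |j|\le C\log L\}$ with $C$ large. On this rectangle $I(u)\ge I_*-O(\log I_*)$, so (11) applies.

We now compare a true orbit from $\Sigma_0$ with the curve $\Gamma$. By (5), its exit height is $I(u)+O(e^{-cI})$, and $Ie^{-cI}\le(\delta|u|)^{c'}$ for some $c'>0$. By (8), $|X_0y_0|\le\delta\varepsilon^{2/\mu}L^C|u|$. Equations (6) and (7) then show that its values of $v$ and $\sigma$ differ from those on the curve by at most
$$
C\Delta\,\big(\varepsilon^{2/\mu}L^C|u|+(\delta|u|)^{c'}\big).
$$
The map (9) has derivatives $O(L^C)$. Hence, for some $\alpha\in(0,\frac12)$,
$$
P(u,j)=\Gamma(I(u))+O\big(\varepsilon^\alpha|u|^\alpha\Delta(I(u))\big). \tag{14}
$$
This estimate holds on complex discs of fixed radius in $\log|u|$ and $j$.

In particular, $P$ maps $\Sigma_0$ into itself, with $-Ch\log I_*\le P_1\le\Gamma_1(\infty)+o(1)$. It extends continuously to $u=0$, with value $\Gamma(\infty)$. It is the first return map: during the passage $I>I_1$, during the burst $w$ is bounded away from zero, and during the landing $r$ approaches $-I_1$ only at the end.

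The appendices also control the return time and the phase increment. By the same comparison, each has the form
$$
\Omega(u,j)=k\operatorname{sgn}u+\Omega_0(I(u))+\Omega_1(u,j)+O(|u|^\alpha). \tag{15}
$$
Here $k$ is constant and $\Omega_1$ is analytic on $\Sigma_0$. On the same complex discs, $\Omega_0'$ is bounded and the remainder is holomorphic. The bounds in (15) may depend on $\varepsilon$. Uniformly in $\varepsilon$, for bursts of height at most $2I_*$,
$$
\text{return time}\asymp L,\qquad \text{phase increment}=-\tfrac\pi2\operatorname{sgn}u+o(1). \tag{16}
$$

### C. Reduction to a unimodal map

We construct an invariant foliation by the graph transform, as is done for Lorenz attractors [11, 12]. From (11), (14) and Cauchy's estimate, for derivatives of order one to three,
$$
\begin{gathered}
u\partial_uP_1=-\mu\Gamma_1'(1+o(1)),\qquad |(u\partial_u)^kP|\le L^C\Delta,\\
|(u\partial_u)^k\partial_j^lP|\le C\varepsilon^\alpha|u|^\alpha\Delta\quad(l\ge1),
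\end{gathered}\tag{17}
$$
and $\Delta\le1$. A slope field $du/dj=m$ is invariant if
$$
m=-\frac{\partial_jP_1-(m\circ P)\,\partial_jP_2}{\partial_uP_1-(m\circ P)\,\partial_uP_2}. \tag{18}
$$
We set the right side equal to zero on $u=0$, and solve (18) in the ball $\|m\|_{C^{1+\alpha}}\le\varepsilon^{\alpha/2}$.

Regard the right side as a function of $u$, $j$ and the value $m\circ P$. By (17), it is $O(\varepsilon^\alpha L^C|u|^{1+\alpha})$. So are its first two derivatives with respect to $\log|u|$, $j$ and that value. On a strip $d\le|u|\le2d$, the gradient of $m\circ P$ is at most $L^C/d$, and it has $\alpha$-Hölder constant at most $L^Cd^{-1-\alpha}$.

The gradient of the right side of (18) is therefore at most $\varepsilon^\alpha L^Cd^\alpha$ on the strip, with Hölder constant at most $\varepsilon^\alpha L^C$. Its $C^{1+\alpha}$ norm on $\Sigma_0$ is then at most $\varepsilon^\alpha L^C$, so the ball is preserved. The ball is closed in the supremum norm, and the transformation contracts that norm. This gives a solution $m$, with $|m|\le\varepsilon^\alpha L^C|u|^{1+\alpha}$.

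Let $M=\{|u|\le\frac32\Gamma_1(\infty)\}$. Let $\Sigma$ be the union of the leaves through $M\times\{0\}$, and let $\Pi:\Sigma\to M$ be the projection along leaves. It is $C^{1+\alpha}$, with $\Pi=u(1+o(1))$ and $\partial_u\Pi=1+o(1)$. The map $P$ sends $\Sigma$ into itself and leaves into leaves. Along a leaf it multiplies $dj$ by
$$
b=m\,\partial_uP_2+\partial_jP_2=O(\varepsilon^\alpha L^C|u|^\alpha). \tag{19}
$$
The quotient map $f(u)=\Pi(P(u,0))$ satisfies $f=P_1(1+o(1))$ and
$$
f'=(\partial_u\Pi\circ P)\,\big(\partial_uP_1-(m\circ P)\partial_uP_2\big)=\partial_uP_1\,(1+o(1)). \tag{20}
$$
It increases for $u<0$ and decreases for $u>0$.

It remains to prove expansion. Put $\eta=u/h=\pm e^{-\ell}$ and $\Psi(\ell)=f(u)/h$. In the metric $|d\eta|/(1+\eta^2)$, the expansion factor is
$$
\frac{2\cosh\ell\ \Psi'(\ell)}{1+\Psi(\ell)^2}. \tag{21}
$$
On $M$ we have $\ell\ge-C\log I_*$. For $\ell\ge I_*^{1/3}$, (11) and (13) give $\Psi'\ge\ell^{-C}$ and $|\Psi|\le\ell^C$, so (21) is large. For $|\ell|\le I_*^{1/3}$ they give
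$$
\Psi'=1+o(1),\qquad\Psi=(a+\ell)(1+o(1))+o(1),
$$
which includes the convergence to the logarithmic map.

Finally, $2\cosh\ell\ge2+\ell^2+\ell^4/12\ge1.43(1+\ell^2)$, because $0.43^2<4\cdot0.57/12$. Also $1+(a+\ell)^2\le(1+|a|+a^2)(1+\ell^2)$. For $|a|<1/200$ and small $\varepsilon$, the factor (21) therefore exceeds $1.42$. This proves (i).

## IV. Periodic orbits

Let $u_+=f(0)\asymp1$. The formula for $\Psi$ gives $f(u_+)/h\sim-\log I_*$ and $f^2(u_+)/h\sim-\log\log I_*$. Hence the interval $K=[f(u_+),u_+]$ has $0$ in its interior, and
$$f(K)=K,\qquad f^2(M)\subset K.$$
A periodic orbit that avoids $0$ lies in the interior of $K$. Indeed, the only preimage of $f(u_+)$ in $K$ is $u_+$, and the only preimage of $u_+$ is $0$.

Since $P$ contracts leaves, exactly one periodic orbit of $P$ lies over each such orbit of $f$. These are all the relative periodic orbits through $\Sigma$. If the topological length is $n$, the two transverse Floquet multipliers satisfy
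$$
\Lambda_e=(f^n)'(u),\qquad|\Lambda_e|\ge1.42^n,\qquad|\Lambda_c|\le 2^{-n}. \tag{22}
$$

Code $u<0$ by $0$ and $u>0$ by $1$, and order itineraries in the usual unimodal way [17]. The kneading sequence $\mathcal K$ is the limit of the itinerary as $u\uparrow u_+$. By expansion, the itinerary is strictly increasing in $u$. Hence it determines the cycle, and all its shifts lie below $\mathcal K$.

Conversely, let $S\ne\overline0$ be periodic, with all its shifts below $\mathcal K$. Then $S$ lies between the limiting itineraries at the two ends of $K$. The itinerary is continuous in $u$ except at preimages of $0$. There it jumps between $s_1\dots s_n0\mathcal K$ and $s_1\dots s_n1\mathcal K$. Every sequence within such a jump has a shift that is at least $\mathcal K$. So $S$ is attained. The cycle $\overline0$ is absent, because the left branch is expanding and moves the left end of $K$ to the right.

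The inverse branches $\eta\mapsto\pm e^{a-\eta}$ of the logarithmic map are contractions of $[-\infty,\infty]$ in our metric. Every word therefore has a periodic point. Since $0\mapsto+\infty\mapsto-\infty\mapsto-\infty$, only $\overline0$ meets these exceptional points. Every other cycle is hyperbolic and persists for small $\varepsilon$. This proves (ii). We take $\varepsilon_0$ small enough that $\overline1$ and $\overline{01}$ exist.

We shall need one consequence of the inequality $1.42^2>2$.

**Lemma 4.** *If $V\subset K$ is open and nonempty, and $f(V\setminus\{0\})\subset V$, then $V\supset\operatorname{int}K$.*

*Proof.* Iterate an open interval contained in $V$. Whenever it contains $0$, keep only the longer half. If two cuts never occur in succession, its length grows without bound, which is impossible. After a cut, the image has the endpoint $u_+$. If that image again contains $0$, then $V\supset(0,u_+)$, and so $V\supset f((0,u_+))=\operatorname{int}K$. ∎

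## V. Cycle averages

The parameters are now fixed, and constants may depend on them.

### A. Transfer operator

We first remove the dependence of observables on $j$, following Sinai [18]. For $\Omega$ as in (15), the derivative along leaves, $(m\partial_u+\partial_j)\Omega$, extends to a $C^\alpha$ function on $\Sigma$. By (17) and (19), the operator $H\mapsto b\,(H\circ P)$ has norm at most $\varepsilon^\alpha L^C<1$ on $C^\alpha$. So the equation
$$
H=(m\partial_u+\partial_j)\Omega+b\,(H\circ P)
$$
has a solution in $C^\alpha$. Let $\chi=\int_0^jH\,dj$, integrated along leaves. Then $\Omega-\chi+\chi\circ P$ is constant on leaves, and defines a function $\tilde\Omega(u)$. It has the same sums over cycles as $\Omega$, and its other orbit sums differ from those of $\Omega$ by a bounded amount.

Let $\tilde T$ be the function obtained in this way from the return time. Let $\tilde\Omega$ be either the one obtained from the phase increment, or $\log|f'|$ for the Lyapunov exponent. Define the weight
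$$
g=\chi_0\,|f'|^{-1}e^{\beta\tilde\Omega-s\tilde T},\qquad g(0)=0,
$$
where $0\le\chi_0\le1$ is smooth, equals $1$ on $K$, and vanishes at the ends of $M$.

On $d\le|u|\le2d$, the functions $\tilde\Omega$, $\tilde T$ and $\log|f'|$ are $O(1+|\log d|)$, with Hölder constants $O(d^{-\alpha})$. By (11) and (20), $|f'|^{-1}\le Cd\,(1+|\log d|)^{\kappa+1}$ there. It follows that $g\in C^\alpha(M)$, and that $g$ depends holomorphically on small $(\beta,s)$.

Extend the inverse branches $\psi_\pm$ of $f$ to all of $M$, making them constant beyond their natural domains. They are contractions with ratio $\theta=1/1.42$. Set
$$
\mathcal L_{\beta,s}\phi=(g\phi)\circ\psi_++(g\phi)\circ\psi_- .
$$
The weight vanishes wherever a branch has been extended. *Pruned itineraries thus receive weight zero, and the weight remains Hölder continuous.* This is why no finite grammar is needed. Baladi and Keller [19] treat non-Markov interval maps in another way, for weights of bounded variation.

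We use the following theorem of Ruelle [20]. Consider an operator of this form, built from $\theta$-contractions of a compact metric space and complex $\alpha$-Hölder weights. Let $\varrho$ be the spectral radius on $C^0$ of the operator with weights $|g|$. On $C^\alpha$, the spectral radius is at most $\varrho$, and the essential spectral radius is at most $\theta^\alpha\varrho$. Let $t_n$ be the sum, over words of length $n$, of the product of the weights along the corresponding periodic orbit. Then
$$1/\zeta(z)=\exp\Big(-\sum_n t_nz^n/n\Big)$$
is holomorphic for $|z|\theta^\alpha\varrho<1$. Its zeros in that disc are the inverses of the eigenvalues, with multiplicity.

### B. Natural measure

The operator $\mathcal L=\mathcal L_{0,0}$ is positive, and it preserves the integral of functions supported in $K$. Its spectral radius on $C^\alpha$ is therefore $\varrho\ge1$, and it has an eigenfunction $\phi$ with eigenvalue $|\lambda|=\varrho$. Since $f^2(M)\subset K$, the support of $\phi$ lies in $K$. Integrating $\varrho|\phi|\le\mathcal L|\phi|$ gives $\varrho=1$ and $\mathcal L|\phi|=|\phi|$.

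By Lemma 4, $|\phi|>0$ on $\operatorname{int}K$. Equality in the triangle inequality, at the fixed point $\overline1$, forces $\lambda=1$. A real invariant function cannot vanish inside $K$, so the eigenspace is one-dimensional. There is no Jordan block, because $\mathcal L$ does not increase the $L^1$ norm.

Hence $\mathcal L$ has a spectral gap. Its invariant density $\rho$ is continuous, and positive on $\operatorname{int}K$. The measure $d\nu=\rho\,du$ is mixing, and almost every point of $M$ is generic for it.

The contraction of leaves lifts $\nu$ to a $P$-invariant measure that describes almost every point of $\Sigma$; see Ref. [21] for this standard construction. The return time is continuous off $u=0$, and is bounded by the $\nu$-integrable function $C(1+|\log|u||)$. The suspension of the lifted measure can therefore be normalized, and it describes almost every orbit of the flow through $\Sigma$. The Lyapunov exponent is $\int\log|f'|\,d\nu/\langle T\rangle>0$, where $\langle T\rangle=\int\tilde T\,d\nu$.

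By (5), the bursts higher than $I$ start in a strip around $u=0$ whose width is of order $e^{-\Theta(I)}\asymp I^{\gamma/\mu}e^{-I/\mu}$. Since $\rho(0)>0$, this proves (iii).

### C. Cycle expansions

The symmetry-reduced spectral determinant used in Ref. [5] is
$$
F(z;\beta,s)=\exp\Big(-\sum_p\sum_{k\ge1}\frac{z^{kn_p}}k\,
\frac{e^{k(\beta\Omega_p-sT_p)}}{|(1-\Lambda_{p,e}^k)(1-\Lambda_{p,c}^k)|}\Big)=1-\sum_{n\ge1}Q_n(\beta,s)z^n .
$$
Here $p$ runs over the prime cycles of Section IV, with length $n_p$, period $T_p$ and integrated observable $\Omega_p$. The truncated determinant is $F_N=1-\sum_{n\le N}Q_n$.

For small $(\beta,s)$, the operator $\mathcal L_{\beta,s}$ has a simple eigenvalue $\lambda(\beta,s)$ near $1$, which is holomorphic in $(\beta,s)$. The rest of its spectrum lies in a fixed disc of radius less than $1$. By upper semicontinuity, $\varrho$ exceeds $1$ by as little as we please.

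By (22), each term of $\log F$ differs from the corresponding term of $\log(1/\zeta)$ by a relative amount $O(\theta^{kn_p})$. Ruelle's theorem, applied to $|g|$, bounds the sum of the absolute weights of order $n$ by $C\varrho_1^n$, for any $\varrho_1>\varrho$. Hence there is $R_1>1$ such that $F$ is holomorphic in $|z|<R_1$, and its only zero there is the simple zero $1/\lambda(\beta,s)$.

The $Q_n$ are holomorphic in $(\beta,s)$ and are bounded by $C^n$. We have just shown that $\limsup|Q_n|^{1/n}\le1/R_1$ pointwise. Hartogs' lemma on subharmonic functions makes such a bound locally uniform. Thus, for some $\vartheta<1$ and all $(\beta,s)$ near zero,
$$
|F_N(\beta,s)-F(1;\beta,s)|\le C\vartheta^N .
$$
Since $\partial_s\lambda(0,0)=-\langle T\rangle\ne0$, the equation $\lambda(\beta,s)=1$ defines a simple zero $s(\beta)$ of $F(1;\beta,\cdot)$. By Rouché's theorem and Cauchy's estimate, $F_N$ has a unique nearby zero $s_N(\beta)$ for large $N$, and
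$$
|s_N^{(k)}(0)-s^{(k)}(0)|\le C_k\vartheta^N\qquad(k\ge0). \tag{23}
$$
First- and second-order perturbation theory for $\lambda$ give
$$
s(0)=0,\qquad s'(0)=\frac{\int\tilde\Omega\,d\nu}{\langle T\rangle},\qquad s''(0)=\frac{\mathcal V}{\langle T\rangle}. \tag{24}
$$
Here $\mathcal V$ is the asymptotic variance per return of $\hat\Omega=\tilde\Omega-s'(0)\tilde T$. The estimates used in Ref. [5] are $-s_N(0)$ for the escape rate, $s_N'(0)$ for a time average, and $s_N''(0)/2$ for the diffusion coefficient. By (23) they all converge exponentially.

### D. Phase diffusion

Let $\tilde\Omega$ be the phase increment. We use Gordin's decomposition [22]. The spectral gap shows that
$$
\Phi=\rho^{-1}\sum_{n\ge1}\mathcal L^n(\hat\Omega\rho)
$$
is continuous on $\operatorname{int}K$. Its terms decay exponentially in $L^1(\nu)$ and are bounded in every $L^k(\nu)$, so $\Phi\in L^2(\nu)$.

The function $\hat\Omega+\Phi-\Phi\circ f$ generates a stationary ergodic sequence of reverse martingale differences, with variance $\mathcal V$. The phase varies by a bounded amount within one return. The martingale invariance principle and a random change of time [23] therefore give
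$$
\frac{\varphi(t)-\varphi(0)-s'(0)\,t}{\sqrt t}\ \Longrightarrow\ \mathcal N(0,2D),\qquad D=\tfrac12s''(0),
$$
for initial points distributed according to the invariant measure on $\Sigma$.

Suppose that $D=0$. Then $\hat\Omega=\Phi\circ f-\Phi$ almost everywhere, and by continuity this holds along every cycle that avoids $0$. All such cycles would have the same ratio $\Omega_p/T_p$. By (16), this ratio is of exact order $1/L$ for $\overline1$ and is $o(1/L)$ for $\overline{01}$. Hence $D>0$, and the theorem is proved.

## VI. Conclusions and discussion

On an open set of parameters, the three steps of Ref. [5] are exact statements about the differential equation. The reduced flow is described by a unimodal map, kneading theory lists its relative periodic orbits, and their cycle expansion gives the true averages. Neither the cusp nor the grammar has to be truncated. The exponential tail in (iii) shows how an unbounded attractor can look bounded over a finite time.

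The theorem allows the values $\mu=5/14$ and $\kappa=0.33$ of Ref. [5]. In the original variables it is enough to change $c_2$ and $e_2$. Alternatively, one may keep all six nonlinear coefficients and change only $\mu_1$, $\mu_2$ and $e_2$.

The theorem does not cover the point simulated in Ref. [5], where $\varepsilon\approx1.38$ and $|\delta|=5/28$. We have not estimated $\varepsilon_0$, and our detuning is exponentially small. We also make no claim about orbits that never meet $\Sigma$. A proof at the parameters of Ref. [5] would probably need validated integration on a bounded region, together with estimates at infinity like those of Appendices A and B.

## Appendix A: Passage along the axis

By (4), the height can serve as the independent variable. We denote its running value by $J$. Equation (3) becomes
$$
\mu x'=(1-\gamma/J+N_1)x+\delta N_3y/J,\qquad
\mu y'=-(1+\gamma/J+N_2)y-\delta N_3x/J. \tag{A1}
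$$
The functions $N_1$, $N_2$ and $N_3-1$ are $O(|w|^2)$, even in $w$, and holomorphic in $(x,y,1/J,\delta)$.

We use Shilnikov's boundary value problem [24]. Take $I_1$ large, and a segment or ray whose direction is within $\pi/4$ of the positive real axis. Prescribe $y$ at its beginning. Prescribe $x$ at its end, or require boundedness on a ray. Variation of constants gives integral equations with kernels $O(e^{-c|J-J'|})$ and a nonlinearity with small Lipschitz constant. They have a unique small solution, which is holomorphic in the data.

On rays this yields an invariant surface $x=\delta yS(y,J)/J$, with $S$ bounded and even in $y$. Its orbits have $w=O(e^{-cJ})$, so $W\to0$ and $|Z|\to\infty$ along them.

Put $X=x-\delta yS/J$. In the variables $(X,y)$, the system has the form (A1) without the term $\delta N_3y/J$, and now $N_1,N_2=O(|w|^2+|\delta/J|^2)$. A real orbit with $X_0>0$ has $X$ increasing to $x_1$ while $y$ stays small. It therefore solves the boundary value problem $y(I_1)=y_0$, $X(I)=x_1$.

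For any $I\in\mathcal S$, the solution of this problem satisfies
$$
|X|\le Cx_1e^{-c|I-J|},\qquad |y|\le C|y_0|e^{-c|J-I_1|}+C|\delta/J|\,e^{-c|I-J|}.
$$
Hence $\int N_1\,dJ$ and $\int N_2\,dJ$ are bounded. Integrating the two equations gives
$$
\log\frac{x_1}{X_0}=\frac1\mu\int_{I_1}^I\Big(1-\frac\gamma J+N_1\Big)dJ,\qquad
y(I)=y_0\,\mathcal E(I_1)-\frac\delta\mu\int_{I_1}^I\mathcal E(J)\frac{N_3X}J\,dJ, \tag{A2}
$$
where $\mathcal E(J)=\exp\big(-\mu^{-1}\int_J^I(1+\gamma/J'+N_2)\,dJ'\big)$. In particular, $\mathcal E(I_1)=O(|X_0||I|^{-2\gamma/\mu})$, and $2\gamma/\mu>1$.

Let $w^u$ be the solution with $y_0=0$. Let $w^s$ be the solution with $X\equiv0$ and $y(I_1)=y_0$. Along the whole segment, $|w^u||w^s|=O(e^{-c|I|})$. Their sum, in the coordinates $(X,y)$, thus solves the integral equations up to this error. By contraction it differs from the true solution by $O(e^{-c|I|})$. Consequently, for every bounded holomorphic function $N(w,J)$,
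$$
\int_{I_1}^IN(w)\,dJ=\int_{I_1}^IN(w^u)\,dJ+\int_{I_1}^\infty[N(w^s)-N(0)]\,dJ+O(e^{-c|I|}). \tag{A3}
$$
With $N=N_1$ this gives (5), and the second integral is $\mu E(y_0)$.

In the last integral of (A2), replacing $w$ by $w^u$ changes the integrand by $O(e^{-c|J|}e^{-c|I-J|})$. This gives (6). For real data, $Y<0$ because $\mathcal E$, $N_3$ and $X$ are positive. Lemma 1 follows.

By (4), the duration of the passage is $\mu^{-1}\log(I/I_1)+O(1)$, and it splits as in (A3). The phase is $\varphi=\arg w+\frac12\arg Z$, where $\frac{d}{dt}\arg Z=-2\varepsilon xy$. Its increment is therefore
$$
-\frac\pi2\operatorname{sgn}(X_0y_0)+\arctan\frac xy\Big|_{\rm entry}+\arctan\frac yx\Big|_{\rm exit}-\varepsilon\int xy\,dt .
$$
The integral is bounded and again splits as in (A3). All terms are unchanged under $w\to-w$. This is the contribution of the passage to (15) and (16).

## Appendix B: The burst

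After time is rescaled by $R$, the system (3) is polynomial in $(x,y,1/R)$. On the invariant line $y=1/R=0$ it reads $x'=x+\kappa x^3/2$. Put $\xi=1/w^2$ and $n=1/U$, and fix a small $\xi_0>0$. The orbit on this line goes from $x=x_1$ to $\operatorname{Re}\xi=\xi_0$ in finite time, and crosses transversally.

Nearby orbits, with complex data as well, therefore arrive at that section with $\xi_{\rm in}$ close to $\xi_0$ and $In_{\rm in}$ close to a positive constant. The errors tend to zero with $|y|+|\delta|+1/|I|$.

From there on, (1) gives
$$
n\frac{d\xi}{dn}=V(n,\xi):=\frac{-\kappa\xi-2\xi^2+n\,(2(\gamma+i\delta)\xi-\varepsilon)}{1+2n-2\operatorname{Re}\xi}. \tag{B1}
$$
We treat $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ as two complex variables. For small $|n|$, the equation
$$\xi(n)=\int_0^1t^{\kappa-1}\big[V(tn,\xi(tn))+\kappa\xi(tn)\big]\,dt$$
is a contraction. It yields a solution $\xi_\infty=O(\varepsilon n)$ of (B1), which continues to $n=1$ when $\varepsilon$ is small. Linearizing in $\xi$,
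$$
\xi_\infty(1)=-\varepsilon\,3^{\gamma+\kappa}\int_0^1\frac{n^\kappa\,dn}{(1+2n)^{\gamma+\kappa+1}}+O(\varepsilon^2+\varepsilon|\delta|).
$$
At $n=1$ we have $\xi=r+iq$, so this defines $r_\infty$ and $q_\infty$.

The difference $d=\xi-\xi_\infty$ obeys
$$
n\,d'=\Big[\frac{-\kappa+2\gamma n}{1+2n}+O\big(|d|+(\varepsilon+|\delta|)|n|\big)\Big]d .
$$
Integrate along the circle $|n|=|n_{\rm in}|$ to the positive axis, and then along that axis to $n=1$. Gronwall's inequality gives $|d|\le C\xi_0|n_{\rm in}/n|^\kappa$. Inserting this bound into the equation gives
$$
d(1)=n_{\rm in}^\kappa\,3^{\gamma+\kappa}\big[\mathrm{Id}+O(\xi_0+\varepsilon+|\delta|+|n_{\rm in}|)\big]\,d(n_{\rm in}).
$$
This is (7). By taking $\xi_0$ small and then shrinking the domain, we make the ratio of $A$ to a fixed positive constant as close to $1$ as we wish. Cauchy's estimate in $\mathcal S$ then gives the bound on $\partial_I(AI^{-\kappa})$.

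The reflection $(y,\delta)\to(-y,-\delta)$ reverses the sign of $q$. This gives the bounds on $B$ and $q_\infty$.

For the sign statement, put $\hat q=\lim_{\delta\to0}q/\delta$. It is positive at the start, since $q=-2Rxy/|w|^2$ and $Y<0$. By (2),
$$
\dot{\hat q}=(\mu-(1+\kappa)U-2r)\hat q+2r .
$$
When $q=\delta=0$, the variable $r$ can cross zero only downward. So if $r>0$ at the end, it was positive throughout, and $\hat q$ stays positive. Lemma 2 follows.

In the second part of the burst, $dt=dn/(1+2n-2\operatorname{Re}\xi)$ and $q=\operatorname{Im}\xi/n$. The bounds on $\xi_\infty$ and $d$ show that the duration and the phase increment are bounded and holomorphic. By the reflection symmetry, the phase increment is $O(|y|+|\delta|)$.

## Appendix C: The landing

Let $U_0(t)=2/(3e^{2t}-1)$, the solution of $\dot U=-(2+U)U$ with $U(0)=1$. Put
$$
G_0(t)=\exp\int_0^t((1+\kappa)U_0-\mu)\,dt'=G_\infty e^{-\mu t}(1+O(e^{-2t})),
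$$
$$
k_0=\int_0^\infty G_0U_0\,dt,\qquad k_1=\int_0^\infty t\,G_0U_0\,dt .
$$
Define $t_1$ by $\varepsilon v_0e^{\mu t_1}=G_\infty I_1$, so that $t_1=L+O(\log L)$. For the true solution, define $G$ in the same way as $G_0$ with $U$ in place of $U_0$, and put $\mathcal R(t)=\int_0^tr\,dt'$. Then (2) is equivalent to
$$
\frac d{dt}\frac{e^{2\mathcal R-2t}}U=e^{2\mathcal R-2t},\quad
\frac d{dt}(Gr)=-\varepsilon GU+2Gq(q-\delta),\quad
\frac d{dt}(Ge^{2\mathcal R}q)=2\delta Gre^{2\mathcal R}. \tag{C1}
$$

Assume, on an initial part of $[0,t_1]$, that
$$|r|\le C_1(e^{\mu(t-t_1)}+\varepsilon),\qquad |q|\le|\delta|L^3.$$
Then $\mathcal R=O(e^{\mu(t-t_1)}+\varepsilon L)$, and so $\int e^{-2t}|e^{2\mathcal R}-1|\,dt=O(\varepsilon^c)$. Integrating the three equations (C1) in turn gives
$$
U=U_0e^{2\mathcal R}(1+O(\varepsilon^c)),\qquad G=G_0(1+O(\varepsilon^c)),
$$
$$
Gr=\varepsilon\Big(-v+\int_t^\infty G_0U_0\,dt'+O(\varepsilon^c)\Big),\qquad |q|\le C|\delta|L^2 .
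$$
For $C_1$ large and $\varepsilon$ small, these estimates improve the assumed bounds. They therefore hold up to $t_1$, and also at complex times within a fixed small distance of $t_1$.

At such times $U=O(\varepsilon^c)$ and
$$I=-r(1+O(\varepsilon^c))=(\varepsilon v/G_\infty)\,e^{\mu t}(1+O(\varepsilon^c)).$$
By Rouché's theorem, $I=I_1$ at a unique nearby time, which is holomorphic in the data. At that time, up to factors $1+O(\varepsilon^c)$,
$$
G=\frac{\varepsilon v}{I_1},\qquad e^{2\mathcal R}=e^{-2I_1/\mu},\qquad
y_0=\sqrt{U/R}=\text{const}\cdot(\varepsilon v)^{1/\mu},\qquad x=-\frac{qy_0}{2I_1}.
$$
Since $\int e^{2\mathcal R}dt=L+O(\log L)$, the last equation of (C1) gives
$$
Ge^{2\mathcal R}q=\varepsilon\delta\,\big[\sigma+2k_1-2vL+O(|v|\log L+\varepsilon^c)\big].
$$
Substituting these formulas into (8), with $X_0=x+O(\delta y_0)$ and $E=O(y_0^2)$, yields (9). The singularity of (8) at $\delta=0$ is removable, because $X_0$ vanishes there. This proves Lemma 3.

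The duration of the landing is $L+O(\log L)$, and its phase increment is $O(\delta L^3)$. Both are holomorphic in the data, which completes the proof of (15) and (16).
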